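\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}

\title[Sharp existence and multiplicity of separable motions]{Sharp existence and multiplicity of separable motions for self-gravitating hyperelastic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

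\begin{document}

\begin{abstract}
Jang and Leslie constructed expanding and collapsing separable motions of a self-gravitating hyperelastic ball when the material is very stiff and the separation constant $\mu$ is small. We replace the stiffness assumption by a necessary and sufficient condition. We then show that the solutions with decreasing density and nonnegative radial pressure form a single curve parametrized by the mass, and we find the exact number of solutions for every $\mu\ge0$. For radially hyperbolic materials, every $\mu<0$ occurs if and only if an explicit integral diverges. When it converges, the set of admissible $\mu$ is bounded and can have arbitrarily many components.
\end{abstract}

\maketitle

\section{Introduction}

An elastic body that occupies a region $\cB(t)$ in vacuum and moves under its own gravity is governed by the system
\begin{equation}
\label{e:Eulerian}
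\begin{cases}
\p_t\rho+\diver(\rho\bu)=0 & \text{in }\cB(t),\\
\rho(\p_t\bu+\bu\cdot\nabla\bu)=\diver\mathsf T-G\rho\nabla\Phi & \text{in }\cB(t),\\
\Delta\Phi=4\pi\rho,\quad \Phi\to0\text{ as }|x|\to\infty,\\
\mathsf T\mathbf n=0 & \text{on }\p\cB(t),
\end{cases}
\end{equation}
where $\rho$ is the density, $\bu$ the velocity, $\mathsf T$ the Cauchy stress, $\mathbf n$ the unit normal and $G$ the gravitational constant. Jang and Leslie \cite{JL25} used a perturbative argument to construct separable solutions of \eqref{e:Eulerian}, some of which collapse to a point. They left open the optimal constitutive assumption, the optimal range of the separation constant, and the structure of a maximal curve of solutions. This paper addresses these three questions.

\subsection{Separable Solutions and Constitutive Assumptions}
We use the framework of \cite{JL25}, which builds on that of Sideris \cite{Sid}. The reference configuration is the unit ball with constant density $\brho>0$, so the total mass is $\frac{4\pi}3\brho$. A motion is \emph{separable} if its flow map is
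\[
x(t,X)=q(t)\f(R)\frac XR,\qquad R=|X|.
\]
The body is homogeneous and hyperelastic. Its strain-energy function $W$ is objective, isotropic and homogeneous of degree $-1$, with $W(I)=\brho^{1/3}$. In spherical symmetry, $W$ enters only through
\[
g(y)=\brho^{-1/3}\,W(\operatorname{diag}(y,1,1)),\qquad y>0.
\]
Throughout the paper we assume that
\begin{equation}
\label{e:g}
g\in C^3(0,\infty),\qquad g(1)=1,\qquad g'(1)=-\tfrac13.
\end{equation}
The two identities follow from the assumptions on $W$. Conversely, every smooth positive $g$ satisfying \eqref{e:g} comes from such a $W$, by \cite[Theorem 11.1]{Sid}.

\subsection{Equations of Motion}
Put $\Gamma=\frac{4\pi}3G$, $\la=\f/R$ and $y=\f'/\la$. It is shown in \cite{JL25} that a separable motion solves \eqref{e:Eulerian} provided that, for some $\mu\in\R$, we have $q^2q_{tt}=\mu$ and
\begin{equation}
\label{e:separated}
\begin{cases}
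\displaystyle \frac{\f^2}{R^5}\p_R\Big(\frac{R^4}{\f}g'(y)\Big)+\frac{\f}{R^2}g(y)=(\Gamma\brho+\mu\la^3)\brho^{-1/3}\f,\qquad 0<R\le1,\\[1ex]
g'(y(1))=0,\quad \f(1)=1.
\end{cases}
\end{equation}
If $\mu>0$, the body eventually expands at a linear rate. If $\mu<0$ and $q_t(0)\le0$, it collapses to a point in finite time.

\begin{DEF}
A \emph{profile} with parameters $(\mu,\brho)$ is a solution $\f\in C^2[0,1]$ of \eqref{e:separated} with $\f(0)=\f''(0)=0$ and $\f'>0$. We write $\Sigma$ for the set of $\mu\in\R$ such that a profile exists for some $\brho>0$.
\end{DEF}

It is convenient to replace $(\mu,\brho)$ by
\begin{equation}
\label{e:ab}
a=\Gamma\brho^{2/3},\qquad b=\mu\brho^{-1/3},\qquad\text{so that}\qquad \sqrt\Gamma\,\mu=b\sqrt a .
\end{equation}

\subsection{Main Results and Relation to Existing Literature}
The main theorem of \cite{JL25} states that $\Sigma$ contains an interval $[-\mu_0,\mu_0]$, $\mu_0>0$, if
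\begin{equation}
\label{e:JL}
g''(1)\ge50\Big(50+\sup_{|y-1|\le1/2}|g'''(y)|\Big).
\end{equation}
Our first result identifies all materials for which this conclusion holds.

\begin{THEOREM}
\label{t:criterion}
The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\Sigma$ contains a neighborhood of $0$.
\item $0\in\Sigma$.
\item The function $g'$ has a zero $y_*$ such that $g''$ does not vanish on the closed interval with endpoints $1$ and $y_*$.
\end{enumerate}
\end{THEOREM}

The radial equation of motion is hyperbolic where $g''>0$, so the case of physical interest is $g''(1)>0$. Condition (c) then becomes
\begin{equation}
\label{e:H}
\tag{H}
\text{there is }y_*>1\text{ such that }g'(y_*)=0\text{ and }g''>0\text{ on }[1,y_*].
\end{equation}

Under \eqref{e:H}, we call a profile \emph{ordinary} if $1\le y\le y_*$ on $[0,1]$. The density is $\brho/(q^3y\la^3)$, so $y$ is the ratio of the mean density inside a sphere to the density on that sphere. The radial pressure has the sign of $-g'(y)$. Hence every profile with nonincreasing density and nonnegative radial pressure is ordinary. Part (i) of the next theorem gives the converse.

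\begin{THEOREM}
\label{t:curve}
Assume \eqref{e:H}. There are numbers $0<a_c<a_*<\infty$ and a continuous, strictly decreasing function $\beta:[0,a_*]\to\R$, with $\beta(a_c)=0$ and $\beta''<0$ on $[0,a_c]$, such that the following hold.
\begin{enumerate}[\upshape(i)]
\item An ordinary profile with parameters $(a,b)$ exists if and only if $0<a\le a_*$ and $b=\beta(a)$. It is unique, and its $y$ is strictly increasing.
\item Every profile with $\mu\ge0$ is ordinary.
\item Define $\mu_-<0<\mu_+$ by $\sqrt\Gamma\mu_-=\sqrt{a_*}\,\beta(a_*)$ and $\sqrt\Gamma\mu_+=\max_a\sqrt a\,\beta(a)$. For given $\mu$, the number of pairs $(\brho,\f)$ with $\f$ an ordinary profile is exactly
\[
2\ \text{ if }0<\mu<\mu_+,\qquad 1\ \text{ if }\mu\in[\mu_-,0]\cup\{\mu_+\},\qquad 0\ \text{ otherwise}.
\]
In particular, $[\mu_-,\mu_+]\subset\Sigma\subset(-\infty,\mu_+]$.
\item If $g_*:=g(y_*)>0$, then
\[
2\Big(\frac{5g_*}9\Big)^{3/2}\le\sqrt\Gamma\,\mu_+\le2\Big(\frac{3y_*+2}9\Big)^{3/2},
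\qquad
\sqrt\Gamma\,\mu_-\le-\Big(\frac{2g_*}{3(y_*-1)}\Big)^{3/2}.
\]
\end{enumerate}
\end{THEOREM}

A profile with $\mu<\mu_-$ must use values of $g$ outside $[1,y_*]$. For materials that are hyperbolic at every strain, the behavior of $g$ at infinity decides whether all such $\mu$ occur.

\begin{THEOREM}
\label{t:range}
Assume \eqref{e:H}, and assume that $g''>0$ on $(0,\infty)$.
\begin{enumerate}[\upshape(i)]
\item If $\int_1^\infty yg''(y)\dd y=\infty$, then $\Sigma=(-\infty,\mu_+]$.
\item If $\int_1^\infty yg''(y)\dd y<\infty$, then $\Sigma$ is bounded.
\item In case {\upshape(ii)}, $\Sigma$ need not be an interval. For
\begin{equation}
\label{e:gK}
g(y)=Ky^{-1/3}+\tfrac13(K-1)(y-4),\qquad K>1,
\end{equation}
the number of connected components of $\Sigma$ tends to infinity as $K\to\infty$.
\end{enumerate}
\end{THEOREM}

We prove these theorems in Sections \ref{s:system}, \ref{s:curve} and \ref{s:range}, respectively. We do not count the non-ordinary profiles, which exist only for $\mu<0$.

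\begin{REMARK}[Comparison with \cite{JL25}]
Assumption \eqref{e:JL} gives $g''\ge0.99\,g''(1)$ on $[\frac12,\frac32]$. It therefore implies \eqref{e:H}, with $y_*-1\le1/(2.97\,g''(1))$ and $g_*\ge1-\frac13(y_*-1)$. The proof in \cite{JL25} requires $\sqrt\Gamma\mu_0<0.005$. For the same materials, Theorem \ref{t:curve} gives
\[
0.828<\sqrt\Gamma\,\mu_+<0.829,\qquad \sqrt\Gamma\,\mu_-<-2.7\,g''(1)^{3/2}<-3\cdot10^5 .
\]
\end{REMARK}

\begin{REMARK}[Examples]
No largeness of $g''(1)$ is needed. The model energy in the introduction of \cite{Sid}, taken with degree $-1$, has
\[
g(y)=(1-c_1-c_2)y^{-1/3}+\tfrac{c_1}3(y^{1/3}+2y^{-2/3})+\tfrac{c_2}3(y^{-1}+2),\qquad c_1,c_2>0.
\]
Here $y^{4/3}g'(y)$ has positive derivative and tends to $\infty$. Thus \eqref{e:H} holds however small $c_1$ and $c_2$ are.

The polyconvex energies $W(F)=\brho^{1/3}(|F|^2/3)^{m/2}(\det F)^{-(m+1)/3}$, $m\ge2$, have $g''>0$ on $(0,\infty)$ and $y_*^2=\frac{2m+2}{2m-1}$. If $m>2$, then $g$ grows superlinearly and $\Sigma=(-\infty,\mu_+]$. If $m=2$, then $g=\frac13(y+2y^{-1})$ and $\Sigma$ is bounded.
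\end{REMARK}

Besides \cite{JL25}, the closest earlier works are \cite{Sid} and \cite{Cal}. Sideris \cite{Sid} treats the problem without gravity, for large shear modulus, by a fixed point argument. Calogero \cite{Cal} studies a particular power-law family of materials. He proves the existence of expanding solutions for certain exponents, and finds collapsing solutions with a gaseous boundary numerically; see also \cite[Section 6.2]{ANPR}. The recent paper \cite{JL26} proves radial stability of some self-similar expansions under zero-energy perturbations, and relies on \cite{JL25} for their existence.

For the polytropic gas with exponent $\frac43$, homologous solutions are due to Goldreich and Weber \cite{GW}, Makino \cite{Mak}, and Fu and Lin \cite{FL}. Theorem \ref{t:curve} is an elastic counterpart of the description in \cite{FL}, as asked for in \cite{JL25}. The value $a_c$ gives the critical mass, at which $\mu$ changes sign, and $a_*$ gives the largest mass of an ordinary collapsing body.

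Our proofs use shooting from the center. Writing radial elasticity as an autonomous system in $\log R$ is classical \cite{Ball}, and Alho and Calogero \cite{AC} applied dynamical systems methods to static self-gravitating balls. The main additional step here is to take the radial stress as the independent variable. The system then becomes order preserving, and its first and second variations do not involve $g'''$. This is why exact multiplicity holds under \eqref{e:H} alone.

\section{Derivation of an Autonomous System and Proof of Theorem \ref{t:criterion}}
\label{s:system}

\subsection{The System}
From now on $s=\log R$, and a dot denotes $\frac{\mathrm d}{\mathrm ds}=R\p_R$. Define
\[
p=g'(y)+\tfrac13,\qquad H(y)=(4-y)g'(y)+g(y),\qquad \Psi(y)=\int_1^y(t-1)g''(t)\dd t .
\]
By \eqref{e:g}, all three vanish at $y=1$, and
\begin{equation}
\label{e:Hfacts}
H'(y)=(4-y)g''(y),\qquad H=3p-\Psi .
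\end{equation}
Multiplying the differential equation in \eqref{e:separated} by $R^2/\f$, we see that it is equivalent to
\begin{equation}
\label{e:pl}
\dot p=R^2(a+b\la^3)-H(y),\qquad \dot\la=(y-1)\la .
\end{equation}
The boundary conditions are $p=\frac13$ and $\la=1$ at $R=1$. In terms of
\[
A=aR^2,\qquad B=bR^2\la^3,\qquad D=A+B-H(y),
\]
we obtain the autonomous system
\begin{equation}
\label{e:auto}
\dot p=D,\qquad\dot A=2A,\qquad\dot B=(3y-1)B .
\end{equation}
Differentiating $D$, and then eliminating $B$, gives
\begin{align}
\dot D&=-(4-y)D+2A+(3y-1)B \label{e:D1}\\
&=(4y-5)D+Q,\qquad\qquad Q:=(3y-1)H(y)-3(y-1)A. \label{e:D2}
\end{align}
These identities hold for every profile, whatever the sign of $g''$. We will often combine them with the following elementary fact.

\begin{LEMMA}
\label{l:pos}
Let $\dot u=-\alpha u+h$ on an interval that is unbounded below, with $\alpha,h$ continuous and $h>0$. Suppose that, as $s\to-\infty$, $u$ is bounded and $\alpha$ has a positive limit. Then $u>0$.
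\end{LEMMA}

\begin{proof}
The function $u\exp(\int^s\alpha)$ is strictly increasing and tends to $0$ as $s\to-\infty$.
\end{proof}

\subsection{Regular Orbits}
Suppose that $g''(1)\ne0$, and let $\mathcal I$ be the largest open interval containing $1$ on which $g''\ne0$. On $\mathcal I$ we can write $y=Y(p)$ with $Y\in C^2$. A \emph{regular orbit with data} $(a,b,\la_0)\in\R^2\times(0,\infty)$ is a maximal solution of \eqref{e:pl}, with $y=Y(p)$, such that $(p,\la)\to(0,\la_0)$ as $s\to-\infty$.

\begin{LEMMA}
\label{l:center}
For each choice of data there is exactly one regular orbit, and it depends in a $C^1$ way on the data. Near $R=0$, the function $\la$ is $C^1$ in $(R^2,a,b,\la_0)$ and $C^2$ in $R^2$, and $p=P(A,B)$ for a fixed $C^2$ function $P=\frac15(A+B)+O(A^2+B^2)$. Locally uniformly in the data,
\begin{equation}
\label{e:exp}
p=\tfrac15(a+b\la_0^3)R^2+O(R^4),\qquad D=\tfrac25(a+b\la_0^3)R^2+O(R^4).
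\end{equation}
\end{LEMMA}

\begin{proof}
The vector field \eqref{e:auto} is $C^2$. Its linearization at the origin has eigenvalues $-3,2,2$ and unstable subspace $5p=A+B$. By the unstable manifold theorem \cite[Chapter IX]{Har}, there is a locally invariant $C^2$ graph $p=P(A,B)$, tangent to this subspace, which contains every solution tending to the origin as $s\to-\infty$ once $s$ is sufficiently negative. With $\zeta=R^2$, regular orbits therefore correspond near $R=0$ to solutions of
\[
\frac{\mathrm d\la}{\mathrm d\zeta}=\la\,\frac{Y(P(a\zeta,b\la^3\zeta))-1}{2\zeta},\qquad\la(0)=\la_0 .
\]
The numerator is $C^2$ and vanishes at $\zeta=0$, so the right side is $C^1$ in $(\zeta,\la,a,b)$ across $\zeta=0$. This is a regular initial value problem, and all the assertions follow, using $H=3p+O(p^2)$.
\end{proof}

We record four further properties of regular orbits.
\begin{enumerate}[(O1)]
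\item An orbit can be continued as long as $y$ stays in a compact subset of $\mathcal I$.
\item The functions $p$, $A$, $B$ and $\la/\la_0$ depend on the data only through $(a,b\la_0^3)$. Multiplying this pair by a positive constant translates them in $s$.
\item If $a>0$ and $p(s_1)=\frac13$, then translating $s_1$ to $0$ and dividing $\la$ by $\la(s_1)$ gives a profile $\f=R\la$ with parameters $(A(s_1),B(s_1))$. Every profile whose $y$ takes values in $\mathcal I$ arises in this way.
\item The line $p=A+B=0$ is invariant under \eqref{e:auto}. Thus $p\equiv0$ if $a+b\la_0^3=0$. On every other regular orbit, $D\ne0$ wherever $y=1$.
\end{enumerate}

\subsection{Proof of Theorem \ref{t:criterion}}
\label{ss:criterion}
Clearly (a) implies (b).

Assume (b), and take a profile with $b=0$. By \eqref{e:D1} and Lemma \ref{l:pos}, we have $g''(y)\dot y=D>0$ for $0<R\le1$. Hence $g''(y(R))\ne0$ for these $R$. Suppose that $g''(1)=0$. Since $\f''(0)=0$, we have $y\in C^1[0,1]$ and $y'(0)=0$. Then $y-1$, $g''(y)$ and $\dot y$ are $o(R)$, so $D$ and $H(y)$ are $o(R^2)$. This contradicts $D+H=aR^2$. Thus (c) holds with $y_*=y(1)$.

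Assume (c), so that $Y$ is defined on a neighborhood of $[0,\frac13]$. The orbit with data $(1,0,1)$ has $D>0$, again by \eqref{e:D1}. If it stayed in $p<\frac13$, it would be global by (O1), and $\dot p=R^2-H$ would tend to $\infty$, which is absurd. So it crosses the level $p=\frac13$ with $D>0$. For small $|b|$, the orbit with data $(1,b,1)$ then crosses this level at a point depending continuously on $b$. The value of $B\sqrt A$ at that point is continuous in $b$ and has the sign of $b$. Now (a) follows from (O3) and \eqref{e:ab}. \qed

\section{Proof of Theorem \ref{t:curve}}
\label{s:curve}

We assume \eqref{e:H} throughout this section. In Section \ref{ss:order} we show that orbits are ordered when they are compared at equal values of $p$. In Section \ref{ss:monotone} we deduce that $p$ increases along every ordinary profile. Section \ref{ss:curve} constructs $\beta$, Section \ref{ss:concave} proves its concavity, and Section \ref{ss:bounds} gives the explicit bounds.

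\subsection{The Stress as Independent Variable}
\label{ss:order}
For $\theta\ge0$, let $\cO_\theta$ be the regular orbit with data $(\theta,1-\theta,1)$. By (O2), every regular orbit with $a\ge0$ and $a+b\la_0^3>0$ is, as a solution of \eqref{e:auto}, a translate of exactly one $\cO_\theta$.

Let $\Omega$ be the set of $(p,\theta)\in(0,\frac13]\times[0,\infty)$ such that $\cO_\theta$ reaches the level $p$ with $D>0$ up to and including that point. By \eqref{e:exp} and continuous dependence, $\Omega$ is relatively open, and it contains all sufficiently small levels, uniformly for bounded $\theta$. By the implicit function theorem, $A$, $B$ and $D$ are $C^1$ functions on $\Omega$. By \eqref{e:D2},
\begin{equation}
\label{e:planar}
\p_pA=\frac{2A}D,\qquad\p_pD=4y-5+\frac QD,\qquad y=Y(p).
\end{equation}
On $\Omega$ the dot equals $D\p_p$. Derivatives in $\theta$ are taken at fixed $p$, hence at fixed $y$.

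\begin{LEMMA}
\label{l:first}
The functions $\xi=\p_\theta A$ and $\eta=-\p_\theta D$ are positive on $\Omega$, and $\eta/\xi\to0$ as $p\to0$.
\end{LEMMA}

\begin{proof}
Write $A=\theta\zeta$ and $B=(1-\theta)\zeta\la^3$ with $\zeta=R^2$, and let $\zeta\to0$. By Lemma \ref{l:center}, the $\theta$-derivatives of $A$, $B$ and $p=P(A,B)$ at fixed $\zeta$ are $\zeta$, $-\zeta+o(\zeta)$ and $o(\zeta)$. Also $\p_\zeta p\to\frac15$. At fixed $p$ we therefore have $\p_\theta\zeta=o(\zeta)$, $\xi=\zeta+o(\zeta)$ and $\eta=-\p_\theta(A+B)=o(\zeta)$.

Differentiating \eqref{e:planar} gives
\begin{equation}
\label{e:var}
\dot\xi=2\xi+\frac{2A}D\eta,\qquad\dot\eta=-\frac QD\eta+3(y-1)\xi .
\end{equation}
By \eqref{e:exp}, $Q/D\to3$ as $s\to-\infty$. As long as $\xi>0$, Lemma \ref{l:pos} gives $\eta>0$, and hence $\dot\xi>0$. So $\xi$ has no first zero.
\end{proof}

We also need a Kamke-type comparison that allows $D$ to vanish at the endpoints. Say that a solution of \eqref{e:auto} \emph{climbs} from $p_1$ to $p_2$ if there is a compact interval $[s_1,s_2]$ with $p(s_i)=p_i$ and $D>0$ on $(s_1,s_2)$. Along such an arc, $A$ and $D$ are continuous functions of $p\in[p_1,p_2]$.

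\begin{LEMMA}
\label{l:compare}
Let $0<p_1<p_2\le\frac13$, and consider two solutions of \eqref{e:auto}. Suppose that the second climbs from $p_1$ to $p_2$, and that the first starts at level $p_1$ with $0\le A_1<A_2$ and $D_1>D_2$. Then the first also climbs to $p_2$, and $A_1<A_2$ and $D_1>D_2$ at every level in $[p_1,p_2]$.
\end{LEMMA}

\begin{proof}
Let $[p_1,\bar p)\subset[p_1,p_2)$ be the maximal range of levels that the first solution traverses with $D_1>D_2$. Since $\mathrm ds/\mathrm dp=1/D$, the first solution needs a shorter $s$-interval than the second to reach each of these levels. So it reaches $\bar p$ at a finite $s$, and $\dot A=2A$ gives $A_1<A_2$ on $[p_1,\bar p]$. By \eqref{e:D2},
\[
\tfrac12\p_p(D_1^2-D_2^2)=(4y-5)(D_1-D_2)+3(y-1)(A_2-A_1).
\]
If $D_1=D_2$ at $\bar p$, the right side is positive just below $\bar p$. Then $D_1^2-D_2^2$ is positive and increasing there, and cannot vanish at $\bar p$. Hence $D_1>D_2$ at $\bar p$, and maximality gives $\bar p=p_2$.
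\end{proof}

\subsection{Monotonicity of Ordinary Profiles}
\label{ss:monotone}
On a regular orbit, $\dot y=0$ wherever $D=0$. Differentiating \eqref{e:D2} therefore shows that, when $A>0$ and $y>1$,
\begin{equation}
\label{e:double}
D=\dot D=0\quad\Longrightarrow\quad\ddot D=-6(y-1)A<0 .
\end{equation}
In particular, the zeros of $D$ in this region are isolated.

\begin{LEMMA}
\label{l:monotone}
Every ordinary profile has $D>0$ for $0<R<1$. Every profile with $b\ge0$ is ordinary.
\end{LEMMA}

\begin{proof}
An ordinary profile is part of a regular orbit, and $a+b\la_0^3>0$ by \eqref{e:exp} and (O4). So $D>0$ near the center. Suppose that $D$ has a first zero $s_1<0$. By \eqref{e:double}, $\dot D(s_1)<0$, so $p$ decreases just after $s_1$. Since $p=\frac13$ at $s=0$, there is a first $s_3\in(s_1,0]$ with $p(s_3)=p(s_1)$. Zeros of $D$ cannot accumulate at $s_3$, so $D>0$ just before $s_3$.

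Let $s_2\in(s_1,s_3)$ be the last zero of $D$ before $s_3$. We have $p(s_2)\ge0$ because the profile is ordinary, and $p(s_2)\ne0$ by (O4). Thus the orbit climbs twice from $p(s_2)>0$ to $p(s_1)$. The first climb starts with the smaller value of $A$ and with $D>0$, while the second starts with $D=0$. Lemma \ref{l:compare} gives $0=D(s_1)>D(s_3)\ge0$, a contradiction.

Now take any profile with $b\ge0$. By \eqref{e:exp}, $y>1$ near the center. As long as $y>1$, equation \eqref{e:D1} and Lemma \ref{l:pos} give $\dot p>0$, so $y$ cannot return to $1$. Hence $0<p<\frac13$ for $0<R<1$, and so $1<y<y_*$ there.
\end{proof}

This proves part (ii) of the theorem.

\subsection{The Maximal Curve}
\label{ss:curve}
Let $\Theta'$ be the set of $\theta\ge0$ such that $\cO_\theta$ reaches $p=\frac13$ at a finite $s$, with $D>0$ before that point. Let $(a(\theta),b(\theta))$ be the value of $(A,B)$ on arrival. By Lemma \ref{l:monotone} and (O3), ordinary profiles correspond one-to-one to the positive elements of $\Theta'$. Let $\Theta\subset\Theta'$ be the relatively open subset of $[0,\infty)$ on which $D>0$ also on arrival. We saw in Section \ref{ss:criterion} that $1\in\Theta$.

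Let $0\le\theta_1<\theta_2$ with $\theta_2\in\Theta'$. By Lemma \ref{l:first}, the orbits $\cO_{\theta_1}$ and $\cO_{\theta_2}$ satisfy the hypotheses of Lemma \ref{l:compare} at any sufficiently small level $p_1$. Therefore
\begin{equation}
\label{e:ordered}
\theta_1\in\Theta,\qquad a(\theta_1)<a(\theta_2),\qquad a(\theta_1)+b(\theta_1)>a(\theta_2)+b(\theta_2).
\end{equation}
Thus $\Theta=[0,\theta_*)$ for some $\theta_*\in(1,\infty]$, and $\Theta'$ contains no number larger than $\theta_*$.

\subsubsection{The mass is bounded}
Let $0<\theta<\theta_*$ and $\frac16\le p\le\frac13$. By Lemma \ref{l:first} and \eqref{e:D2}, there are constants $C,\delta>0$, independent of $\theta$, such that
\[
0<D(p,\theta)\le D(p,0)\le C,\qquad\dot D\le C-\delta A .
\]
Since $\dot D=\frac12\p_p(D^2)$ and $A$ is increasing, integration over $[\frac16,\frac13]$ bounds $A(\frac16,\theta)$. Moreover, $\mathrm dD/\mathrm dA=\dot D/(2A)\le-\delta/4$ once $A\ge2C/\delta$, after which $A$ can increase by at most $4C/\delta$. Hence $a_*:=\sup_\Theta a(\theta)$ is finite.

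It follows that $\theta_*<\infty$. Indeed, $\cO_\theta$ is a translate of the orbit with data $(1,\theta^{-1}-1,1)$. As $\theta\to\infty$, these orbits converge, uniformly on $\{A\le a_*\}$, to the one with data $(1,-1,1)$, on which $p\equiv0$.

\subsubsection{The endpoint}
As $\theta\uparrow\theta_*$, the arrival point $\frac12\log(a(\theta)/\theta)$ converges to a finite $s_*$. By continuous dependence and (O1), $\cO_{\theta_*}$ exists beyond $s_*$, satisfies $D\ge0$ on $(-\infty,s_*]$, and has $p(s_*)=\frac13$. A zero of $D$ before $s_*$ would be a local minimum, which \eqref{e:double} excludes. So $\Theta'=[0,\theta_*]$, and $a(\theta)$ and $b(\theta)$ are continuous on this interval. Since $\theta_*\notin\Theta$,
\begin{equation}
\label{e:endpoint}
D(s_*)=0\quad\text{and}\quad\dot D(s_*)\le0\qquad\text{on }\cO_{\theta_*}.
\end{equation}

By \eqref{e:ordered}, $\theta\mapsto a(\theta)$ is a homeomorphism from $[0,\theta_*]$ onto $[0,a_*]$. Define $\beta(a(\theta))=b(\theta)$ and $a_c=a(1)$. Then $\beta$ is continuous and strictly decreasing, $\beta(a_c)=0$, and part (i) follows.

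\subsection{Concavity}
\label{ss:concave}
In this subsection $0\le\theta\le1$, so that $A,B\ge0$. Recall that $D>0$ and $\dot y>0$ on $\Omega$. Put
\[
\tau=\eta/\xi>0,\qquad\sigma=1+\tau .
\]
Then $\p_\theta B=-\sigma\xi$, so $-\beta'$ is the value of $\sigma$ at $p=\frac13$. By \eqref{e:var},
\begin{equation}
\label{e:riccati}
\p_p\tau=f(p,A,D,\tau):=\frac{3(y-1)-2\tau}D-\frac{Q\tau+2A\tau^2}{D^2}.
\end{equation}
We first show that $\tau$ increases along each orbit, and then deduce that it increases with $\theta$.

\subsubsection{Monotonicity of $\tau$ in $s$}
Write $c=3y-1$, and set
\[
e=\frac1D\Big(\frac{cB}\sigma+2A\Big),\qquad\gamma=3(y-1)-\tau e,\qquad z=e+y-6 .
\]
As $s\to-\infty$, we have $\sigma\to1$ and $e\to5$, while $\gamma$, $z$ and $\dot y$ tend to $0$. Since $Q=cB+2A-cD$, equation \eqref{e:riccati} says that
\[
\dot\tau=\dot\sigma=\sigma\gamma .
\]
Using $c-\gamma=2+\tau e$ and \eqref{e:D1}, we compute
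\[
\frac{\mathrm d}{\mathrm ds}(De)=\frac{3B\dot y}\sigma+2De+\tau e\,\frac{cB}\sigma,\qquad
\dot D=De+\tau\,\frac{cB}\sigma-(4-y)D .
\]
Subtracting $e$ times the second identity from the first gives
\[
\dot e=\frac{3B\dot y}{\sigma D}-ez,\qquad\text{and hence}\qquad\dot z=-ez+\Big(1+\frac{3B}{\sigma D}\Big)\dot y .
\]
By Lemma \ref{l:pos}, $z>0$. Next,
\[
\dot\gamma=3\dot y\Big(1-\frac{\tau B}{\sigma D}\Big)-\sigma e\gamma+\tau ez .
\]
The definitions of $e$ and $\gamma$ give $c\big(1-\frac{\tau B}{\sigma D}\big)=2+\gamma+\frac{2A\tau}D$. Therefore
\[
\dot\gamma=-\Big(\sigma e-\frac{3\dot y}c\Big)\gamma+\frac{6\dot y}c\Big(1+\frac{A\tau}D\Big)+\tau ez .
\]
Lemma \ref{l:pos} now gives $\gamma>0$, that is, $\dot\tau>0$.

\subsubsection{Monotonicity of $\tau$ in $\theta$}
At small levels, differentiating $P(A,B)=p$ in $\theta$ gives $\sigma=P_A/P_B$, which is a $C^1$ function of $(A,B)$. So
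\[
k:=\frac{\p_\theta\tau}\xi
\]
exists there. It equals $(\p_A-\sigma\p_B)(P_A/P_B)$, and is thus bounded as $s\to-\infty$. By \eqref{e:riccati}, $\tau$ is then $C^1$ in $\theta$ at every level, and
\[
\p_p(k\xi)=\xi\,(f_A-\tau f_D+kf_\tau).
\]
Since $\p_AQ=-3(y-1)$, a direct computation gives
\[
f_A-\tau f_D=\frac{2\tau f}D,\qquad Df_\tau=-2-\frac{Q+4A\tau}D .
\]
Together with $\dot\xi/\xi=2+2A\tau/D$, this yields
\[
\dot k=-\Big(4+\frac{Q+6A\tau}D\Big)k+\frac{2\tau\dot\tau}D .
\]
The coefficient in parentheses tends to $7$ as $s\to-\infty$, and the last term is positive. By Lemma \ref{l:pos}, $k>0$. Taking $p=\frac13$, we conclude that $\beta''=-k<0$ on $[0,a_c]$.

\subsubsection{Counting solutions}
By part (i) and \eqref{e:ab}, we must count the solutions $a\in(0,a_*]$ of $\sqrt a\,\beta(a)=\sqrt\Gamma\mu$. The left side vanishes at $0$ and at $a_c$, and on $(0,a_c)$ its second derivative is
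\[
a^{1/2}\beta''+a^{-1/2}\beta'-\tfrac14a^{-3/2}\beta<0 .
\]
On $[a_c,a_*]$ it is strictly decreasing, because $\beta$ is nonpositive and strictly decreasing there. This proves part (iii).

\subsection{Explicit Bounds}
\label{ss:bounds}
By \eqref{e:Hfacts} and \eqref{e:pl},
\begin{equation}
\label{e:integral}
\p_R(R^3p)=R^4(a+b\la^3)+R^2\Psi(y).
\end{equation}
Since $H(y_*)=g_*$, an ordinary profile satisfies $0\le\Psi\le1-g_*$. It also satisfies $R^{y_*-1}\le\la\le1$. When $b\ge0$, integration of \eqref{e:integral} over $[0,1]$ therefore gives
\[
\frac{a+b}{3y_*+2}\le\frac13\le\frac{a+b}5+\frac{1-g_*}3 .
\]
Thus $\frac53g_*\le a+\beta(a)\le y_*+\frac23$ on $(0,a_c]$, and in particular $a_c\ge\frac53g_*$. For $L>0$ the maximum of $(L-a)\sqrt a$ is $2(L/3)^{3/2}$, attained at $a=L/3$. The bounds on $\mu_+$ follow.

Finally, \eqref{e:endpoint} and \eqref{e:D2} give $a_*+\beta(a_*)=g_*$ and $3(y_*-1)a_*\ge(3y_*-1)g_*$. Hence
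\[
a_*>-\beta(a_*)\ge\frac{2g_*}{3(y_*-1)} .
\]
This gives the bound on $\mu_-$ and completes the proof of Theorem \ref{t:curve}. \qed

\section{Proof of Theorem \ref{t:range}}
\label{s:range}

By Theorem \ref{t:curve}, $\Sigma\cap[0,\infty)=[0,\mu_+]$, so we need only consider $\mu<0$. Section \ref{ss:energy} normalizes the problem and introduces a monotone energy. The next three subsections prove parts (i), (ii) and (iii) in turn.

\subsection{Normalization and Energy}
\label{ss:energy}
Now $\mathcal I=(0,\infty)$, and $y_*$ is the only zero of $g'$. By (O2), it suffices to study the orbits with data $(1,-1,\la_0)$. On these, put $r=R\la$, so that
\[
A=R^2,\qquad B=-r^3/R,\qquad\dot r=yr>0 .
\]
Given $\mu<0$, let $\ell=(\sqrt\Gamma|\mu|)^{1/3}$. By (O3) and \eqref{e:ab},
\begin{equation}
\label{e:shoot}
\mu\in\Sigma\quad\Longleftrightarrow\quad\text{for some }\la_0>0,\text{ the orbit has a point where }r=\ell\text{ and }y=y_* .
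\end{equation}
Convexity of $g$ gives $0\le\Psi\le(y-1)p$. Define
\[
U(\la)=\frac{\la^2}2+\frac1\la-\frac32=\frac{(\la-1)^2(\la+2)}{2\la},\qquad E=\frac{\Psi(y)}{A\la}+U(\la).
\]
From $\dot\Psi=(y-1)\dot p$ and $\dot p=A(1-\la^3)+\Psi-3p$, we obtain
\begin{equation}
\label{e:E}
\dot E=-\frac{3(y-1)p+2\Psi}{A\la}\le0,\qquad E\to U(\la_0)\quad\text{as }R\to0 .
\end{equation}

\subsection{The Divergent Case}
Assume that $\int_1^\infty yg''=\infty$. Then $\Psi\to\infty$ and $H\to-\infty$ as $y\to\infty$. Fix $\ell>0$. For $0<\la_0<1$, let $(-\infty,S)$ be the maximal interval on which $y>1$ and $r<\ell$; it is nonempty by \eqref{e:exp}. On this interval $\la\ge\la_0$, so $R<\ell/\la_0$ and $S$ is finite. By \eqref{e:E},
\begin{equation}
\label{e:Psibound}
\Psi(y)\le\frac{r^2}\la U(\la_0)\le\frac{\ell^2U(\la_0)}{\la_0}\qquad\text{for }s<S .
\end{equation}
Thus $y$ is bounded, and the orbit continues past $S$. At $S$, either $r=\ell$ or $y=1$. Both exits are transversal, the first because $\dot r>0$ and the second by (O4). Since \eqref{e:exp} is locally uniform, $S$ and $y(S)$ depend continuously on $\la_0\in(0,1)$.

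By \eqref{e:Psibound}, $y(S)\to1$ as $\la_0\to1$. We claim that $y(S)>y_*$ for small $\la_0$. On the orbit with data $(1,0,1)$, the function $y$ is increasing, and the argument of Section \ref{ss:criterion} shows that it is unbounded. So this orbit has a point $s_1=\log R_1$ at which
\begin{equation}
\label{e:trap}
y(s_1)>\max\{4,y_*\},\qquad-H(y(s_1))>\ell^3/R_1 .
\end{equation}
By (O2), the functions $y$ and $\la/\la_0$ for the data $(1,-1,\la_0)$ converge to those of this orbit as $\la_0\to0$. For small $\la_0$ we therefore have $S>s_1$, and \eqref{e:trap} still holds. The function $H$ decreases on $[4,\infty)$. Hence, at any point of $[s_1,S]$ where $y\ge y(s_1)$,
\[
D=R^2-\frac{r^3}R-H(y)\ge-\frac{\ell^3}{R_1}-H(y(s_1))>0 .
\]
So $y$ increases on $[s_1,S]$, which proves the claim.

By continuity, $y(S)=y_*$ for some $\la_0$. Since $y_*\ne1$, we must have $r(S)=\ell$. By \eqref{e:shoot}, this proves part (i). Note that we used $g''>0$ only on $[1,\infty)$.

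\subsection{The Convergent Case}
Assume that $\int_1^\infty yg''<\infty$. In this subsection, $C$ denotes constants depending only on $g$. We have
\begin{equation}
\label{e:pPsi}
p+\Psi\le C\ \text{ for }y\ge1,\qquad\Psi\le|p|\ \text{ for }y\le1,\qquad|p|\le C(\sqrt\Psi+\Psi)\ \text{ for all }y .
\end{equation}
The last bound holds because $\Psi$ is comparable to $p^2$ when $|y-1|\le\frac12$, while $\Psi\ge1/C$ and $|p|\le C+2\Psi$ otherwise.

Consider an orbit with data $(1,-1,\la_0)$ on which $y=y_*$ at $R=R_1$. By \eqref{e:shoot}, we must show that $r(R_1)\le C$.

\subsubsection{A uniform energy bound}
We claim that either $r(R_1)\le C$, or
\begin{equation}
\label{e:entry}
E(R_0)\le C\qquad\text{for some }0\le R_0\le\min\{C,R_1\}.
\end{equation}
If $\frac14\le\la_0\le4$, we take $R_0=0$.

Let $\la_0<\frac14$. As long as $\la\le\frac12$, equation \eqref{e:integral} gives $p\ge\frac7{40}R^2$, so $y>1$, and $R\le C$ by \eqref{e:pPsi}. If $\la\le\frac12$ on $[0,R_1]$, then $r(R_1)\le C$. Otherwise, let $R_0$ be the first point where $\la=\frac12$. The function $\la/\la_0$ belongs to the orbit with data $(1,-\la_0^3,1)$, and these data lie in a compact set. By Lemma \ref{l:center}, $\la/\la_0<2$ for $R\le1/C$. Thus $1/C\le R_0\le C$, and \eqref{e:entry} follows from \eqref{e:pPsi}.

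Let $\la_0>4$. As long as $\la>1$ we have $p<0$: this holds near the center, and at a first zero of $p$ we would have $\dot p=A(1-\la^3)<0$. So $\la$ reaches $1$ before $R_1$. Let $R_0=e^{s_0}$ be the first point where $\la=1$ or $A=1$. The orbit is a translate of the one with data $(\la_0^{-3},-1,1)$, and these data also lie in a compact set. By Lemma \ref{l:center}, there is $s'$ such that $1/C\le|B(s')|\le1$, and such that $\la>2$ and $y\ge\frac12$ on $(-\infty,s']$. Since $A=|B|/\la^3$, we have $s'<s_0$.

The function $H$ increases on $(0,1]$, so $H(\frac13)<0$. Define
\[
V=\int_{1/3}^y(3t-1)g''(t)\dd t+|B|+H(\tfrac13)\log|B| .
\]
On $[s',s_0]$ we have $y\le1$, and therefore
\[
\dot V=(3y-1)\big(A+H(\tfrac13)-H(y)\big)\le2A=\dot A .
\]
Hence $V(s_0)\le V(s')+1\le C$. The integral in $V$ is nonnegative, and the sum of the other two terms tends to $\infty$ as $|B|\to0$ or $|B|\to\infty$. So at $s_0$ we have $1/C\le|B|\le C$, and the integral is at most $C$. Since $|3t-1|\ge\frac12$ for $t\le\frac16$, the latter bound gives $\Psi\le|p|\le C$. Finally, $|B|=A\la^3$, and one of $A$, $\la$ equals $1$ at $s_0$, so both lie in $[1/C,C]$. This proves \eqref{e:entry}.

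\subsubsection{Uniform decay}
Assume \eqref{e:entry}. On $[R_0,R_1]$ we have $E\le C$, and hence $1/C\le\la\le C$. It remains to bound $R_1$. All the estimates below are made on $[R_0,R_1]$; if this interval ends before one of the fixed thresholds that appear, we are done.

We add a Pohozaev-type correction to the energy. For $0\le\alpha\le2$, put
\[
T=\Psi/\la,\qquad X_\alpha=T+AU+\alpha p\,(1-\la^{-1}),\qquad N=|1-\la^{-1}|\,(\Psi+3|p|),
\]
so that $X_0=AE$. We have
\[
(1-\la^{-1})(1-\la^3)=-m(\la)U,\qquad m(\la):=\frac{2(\la^2+\la+1)}{\la+2}\ge1,\qquad m(1)=2 .
\]
Using \eqref{e:E} and $(y-1)p\ge\Psi$, we find
\begin{equation}
\label{e:X}
\begin{split}
\dot X_\alpha&=-(3-\alpha)\frac{(y-1)p}\la+(2-\alpha m)AU+\alpha(1-\la^{-1})(\Psi-3p)\\
&\le-(3-\alpha)T+(2-\alpha m)AU+\alpha N .
\end{split}
\end{equation}
By \eqref{e:pPsi} and $|\la-1|\le C\sqrt{AU}/R$, there is a constant $C_1$, depending only on $g$, such that
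\begin{equation}
\label{e:N}
N\le C_1|\la-1|\,T+C_1X_0/R,\qquad|X_\alpha-X_0|\le\alpha N/3 .
\end{equation}

First fix $\alpha\in(0,1]$, depending only on $g$, so small that $\alpha C_1|\la-1|\le1$. For $R\ge4C_1$, \eqref{e:N} gives $\alpha N\le T+\frac\alpha4X_0$ and $|X_\alpha-X_0|\le\frac12X_0$. Then \eqref{e:X} gives
\[
\dot X_\alpha-2X_\alpha\le-4T-\alpha AU+2\alpha N\le-\frac\alpha2X_0\le-\frac\alpha3X_\alpha .
\]
Hence $U(\la)\le E\le CR^{-\alpha/3}$.

Consequently there is $R_2\le C$ such that $m(\la)\ge\frac32$ and $N\le\frac14X_0$ for $R\ge R_2$. Now take $\alpha=2$. For $R\ge R_2$ we obtain $|X_2-X_0|\le\frac16X_0$ and
\[
\dot X_2\le-\tfrac12X_0\le-\tfrac13X_2 .
\]
Thus $X_0\le CR^{-1/3}$. At $R_1$, however, $X_0\ge\Psi(y_*)/\la\ge1/C$. Therefore $R_1\le C$, which proves part (ii).

\subsection{Gaps in the Admissible Set}
For the function \eqref{e:gK}, we have
\[
g''=\tfrac49Ky^{-7/3},\qquad H=\tfrac43K(y-1)y^{-4/3},\qquad y_*=\Big(\frac K{K-1}\Big)^{3/4}.
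\]
So $g$ satisfies \eqref{e:g} and the hypotheses of part (ii), and $\min g=H(y_*)>0$. The term proportional to $y-4$ is a radial null Lagrangian, as in \cite{Sid,Cal}: it changes the boundary condition but not the differential equation. We write $\varepsilon=y_*-1$, which tends to $0$ as $K\to\infty$.

\subsubsection{Reduction to a Lane--Emden equation}
Let $w=(y\la^3)^{-1/3}$. With $a=1$ and $b=-1$, the system \eqref{e:pl} is equivalent to
\[
\frac43Kr^2\frac{\mathrm dw}{\mathrm dr}=r^3-R^3,\qquad\frac{\mathrm d(R^3)}{\mathrm dr}=3r^2w^3 .
\]
In the variable $x=r\sqrt{27/(4K)}$, this gives
\begin{equation}
\label{e:LE}
w''+\frac2xw'=\frac{1-w^3}3,\quad w(0)=w_0,\quad w'(0)=0;\qquad y=\frac{1-9w'/x}{w^3},
\end{equation}
where $w_0=1/\la_0$. Conversely, as long as a solution of \eqref{e:LE} is positive, the formulas $R^3=\int_0^r3t^2w^3\dd t$ and $\la=r/R$ define a regular orbit. Call $x>0$ \emph{admissible} if some solution is positive on $[0,x]$ and has $y(x)=1+\varepsilon$. By \eqref{e:shoot}, the admissible $x$ correspond to $\Sigma\cap(-\infty,0)$ under a homeomorphism of half-lines. Note that \eqref{e:LE} does not involve $K$.

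All solutions of the initial value problem for $w$ are global, since $\frac12w'^2+\frac1{12}w^4-\frac13w$ is nonincreasing. As $w_0\to\infty$, the function $w(x/w_0)/w_0$ converges locally uniformly to a rescaled Lane--Emden function of index $3$, which changes sign \cite{Cha}. So there is $M>1$ such that $w$ has a zero in $[0,1]$ whenever $w_0\ge M$.

\subsubsection{Asymptotics}
The following estimates are uniform for $w_0\in[0,M]$ and $x\ge1$. The function $v=x(w-1)$ solves
\[
v''+v=-\frac{v^2}x-\frac{v^3}{3x^2}.
\]
Its energy $\mathcal E=\frac12v'^2+\frac12v^2+\frac{v^3}{3x}+\frac{v^4}{12x^2}$ satisfies $\mathcal E\ge\frac12v'^2+\frac16v^2$ and
\[
\mathcal E'=-\frac{v^3}{3x^2}-\frac{v^4}{6x^3}=\frac{v^2(1-w^2)}{6x}\le\min\Big\{\frac{\mathcal E}x,\ \frac{C\mathcal E^{3/2}}{x^2}\Big\}.
\]
The first bound gives $\mathcal E\le Cx$. Applying the second twice gives $\mathcal E\le C\sqrt x$ and then $\mathcal E\le C$. Thus $v$ and $v'$ are bounded, and $w=1+O(1/x)$. Let $\Pi\subset(0,M)$ be the set of $w_0$ for which $w>0$ on $[0,\infty)$. It contains a neighborhood of $1$. For all large $x$, a solution is positive on $[0,x]$ if and only if $w_0\in\Pi$.

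Put $\chi=v-iv'$, so that $\chi'=i\chi+iv^2/x+iv^3/(3x^2)$. We remove the quadratic term by the normal form substitution
\[
\psi=\chi+\frac1x\Big(-\frac14\chi^2+\frac12|\chi|^2+\frac1{12}\bar\chi^2\Big).
\]
Since $v^2=\frac14(\chi+\bar\chi)^2$, we obtain $\psi'=i\psi+x^{-2}\mathcal R(\chi,\bar\chi,1/x)$ for a polynomial $\mathcal R$. Therefore
\[
Z(w_0):=-3\lim_{x\to\infty}e^{-ix}\psi(x)
\]
exists uniformly on $[0,M]$, and $Z$ is continuous. By \eqref{e:LE},
\begin{equation}
\label{e:asym}
x(y-1)=-3v+O(1/x)=\re\big(Z(w_0)e^{ix}\big)+O(1/x).
\end{equation}
Moreover, $Z$ is injective. For two distinct solutions and large $x$, we have $0<|\chi_1-\chi_2|\le2|\psi_1-\psi_2|$. So $d=|\psi_1-\psi_2|$ satisfies $|d'|\le Cx^{-2}d$, and $d$ has a positive limit.

\subsubsection{Conclusion}
Let $\Lambda=\max_{\overline\Pi}|Z|$, which is positive by injectivity. The set $Z([0,M])$ is homeomorphic to an interval, so it cannot contain the circle of radius $\Lambda$ about $0$. Choose $\vartheta$ with $\Lambda e^{-i\vartheta}\notin Z([0,M])$. Then there are numbers $\Lambda_1,\Lambda_2>0$ and a point $\hat w_0\in\Pi$ such that
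\[
\max_{\overline\Pi}\re(Ze^{i\vartheta})<\Lambda_1<\Lambda_2<|Z(\hat w_0)| .
\]
None of these depends on $K$. Let $\varepsilon$ be small, and let $J=[\Lambda_1/\varepsilon,\Lambda_2/\varepsilon]$.

If $x\in J\cap(\vartheta+2\pi\mathbb Z)$, then \eqref{e:asym} gives $x(y-1)<\Lambda_1\le\varepsilon x$ for every $w_0\in\Pi$. So $x$ is not admissible. On the other hand, consider the solution starting at $\hat w_0$ on any subinterval of $J$ of length $2\pi$. There $x(y-1)$ takes a negative value, and also a value larger than $\Lambda_2\ge\varepsilon x$. So this subinterval contains an admissible point. It follows that $\Sigma$ has at least $(\Lambda_2-\Lambda_1)/(2\pi\varepsilon)-2$ components. This proves part (iii) and completes the proof of Theorem \ref{t:range}. \qed

\begin{thebibliography}{99}

\bibitem{AC} A. Alho and S. Calogero, \emph{Static self-gravitating Newtonian elastic balls}, Arch. Ration. Mech. Anal. \textbf{238} (2020); arXiv:1907.09970.

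\bibitem{ANPR} A. Alho, J. Nat\'ario, P. Pani and G. Raposo, \emph{Spherically symmetric elastic bodies in general relativity}, arXiv:2307.03146.

\bibitem{Ball} J. M. Ball, \emph{Discontinuous equilibrium solutions and cavitation in nonlinear elasticity}, Philos. Trans. Roy. Soc. London Ser. A \textbf{306} (1982), 557--611.

\bibitem{Cal} S. Calogero, \emph{On self-gravitating polytropic elastic balls}, Ann. Henri Poincar\'e \textbf{23} (2022); arXiv:2104.11126.

\bibitem{Cha} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{FL} C.-C. Fu and S.-S. Lin, \emph{On the critical mass of the collapse of a gaseous star in spherically symmetric and isentropic motion}, Japan J. Indust. Appl. Math. \textbf{15} (1998), 461--469.

\bibitem{GW} P. Goldreich and S. V. Weber, \emph{Homologously collapsing stellar cores}, Astrophys. J. \textbf{238} (1980), 991--997.

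\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{JL25} J. Jang and T. M. Leslie, \emph{Separable motions for self-gravitating hyperelastic matter}, arXiv:2506.02278.

\bibitem{JL26} J. Jang and T. M. Leslie, \emph{Stability of self-similar expansions for self-gravitating hyperelastic bodies}, arXiv:2611.19102.

\bibitem{Mak} T. Makino, \emph{Blowing up solutions of the Euler--Poisson equation for the evolution of gaseous stars}, Transport Theory Statist. Phys. \textbf{21} (1992), 615--624.

\bibitem{Sid} T. C. Sideris, \emph{Expansion and collapse of spherically symmetric isotropic elastic bodies surrounded by vacuum}, arXiv:2207.00079.

\end{thebibliography}

\end{document}
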